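# The Bayesian Infinitesimal Jackknife in Singular Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bayesian infinitesimal jackknife (IJ) estimates the frequentist variance of a posterior mean from one set of posterior draws. Its known guarantee requires a unique, interior, nondegenerate optimum, which is the case already served by the Laplace approximation. We remove this requirement for compact real analytic models, which may be non-identifiable, multimodal, constrained and misspecified. For an open, dense set of data distributions of full measure, the posterior mean of every smooth quantity is asymptotically normal at rate $\sqrt N$, and the IJ and the bootstrap consistently estimate its variance. This includes quantities whose posterior never concentrates. At the same distributions, the identified part of the parameter obeys a Bernstein–von Mises theorem. We also prove an optimality result that covers the remaining distributions, including correctly specified singular ones. The IJ normal approximation is valid for all identified quantities whenever any procedure can estimate their sampling distributions consistently along contiguous alternatives.

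## 1 Introduction

Suppose an analyst fits a mixture, a factor model or a neural network by Markov chain Monte Carlo (MCMC), reports a posterior mean, and wishes to know how much it would change with a new sample. Under misspecification the posterior variance does not answer this question (Kleijn and van der Vaart, 2012). One can bootstrap the posterior (Huggins and Miller, 2019), but each replicate costs another MCMC run.

Giordano and Broderick (2023) proposed the infinitesimal jackknife, which needs only the original run. They proved it consistent when the expected log likelihood has a unique interior maximizer with nonsingular Hessian, so that a Bayesian central limit theorem (BCLT) holds for the whole parameter. The method has since been developed by Iba (2023) and Luo and Ji (2026), and the underlying influence scores are used for data attribution in neural networks (Kreer et al., 2025). However, a common reason to use MCMC is that the optimum is degenerate, as it is in two of Giordano and Broderick's own data analyses. In an overparameterized model the Hessian may be singular for every data distribution.

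Existing theory for non-regular models does not say whether the IJ works there. Bochkina and Green (2014) and Brunel (2026) describe posteriors at boundary optima and under log-concavity, respectively. Singular learning theory (Watanabe, 2009, 2018) treats general analytic models under correct specification or a "relatively finite variance" condition, and its limits are nonlinear functionals of a Gaussian process. Posterior covariances in singular models have recently been studied by Plummer (2026) and in arXiv:2612.32978. The nonlinear limits might suggest that a linearization such as the IJ should fail in singular models.

In the present paper, we show that failure is exceptional. For every compact analytic model and a generic data distribution, posterior means are smooth functions of the average log likelihood, with derivatives bounded *uniformly in the sample size*. Asymptotic normality and consistency of the IJ follow. We then show that, wherever the IJ normal approximation fails for some identified quantity, every competing method also fails for some identified quantity.

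Our proof combines three ideas. The first is resolution of singularities, which Watanabe brought into statistics. The second comes from optimization: a generic linear perturbation of a tame problem has an "active manifold," along which the objective is quadratic and off which it is sharp (Bolte, Daniilidis and Lewis, 2011; Drusvyatskiy, Ioffe and Lewis, 2016). Such structure is known to give normal limits for constrained optimizers (Duchi and Ruan, 2021). The third is a Noetherian finiteness argument, of a kind familiar from Bautin ideals (Françoise and Yomdin, 1997). It lets a finite-dimensional perturbation control the infinite-dimensional sampling noise. Our optimality result follows Beran's (1997) approach to bootstrap failure through local equivariance.

### 1.1 Problem statement

Let $x_1,\dots,x_N$ be IID from an unknown distribution $\mathbb F$. The model has log likelihood $\ell_x(\theta)=\ell(x\mid\theta)$ and prior $\pi$ on $\Theta\subset\mathbb R^d$, where $d$ is fixed. The quantity of interest $g$ is real-valued and smooth ($C^\infty$) near $\Theta$. Vector-valued quantities can be handled through linear combinations. For a function $f$ on $\Theta$, define

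$$T_N(f):=\frac{\int g\,e^{Nf}\,d\pi}{\int e^{Nf}\,d\pi}.$$

The posterior mean is $\hat g_N:=T_N(\hat{\mathscr L})$, where $\hat{\mathscr L}:=\frac1N\sum_n\ell_{x_n}$. We ask whether there is a $V^g$ such that

$$\sqrt N(\hat g_N-\mathbb E\hat g_N)\Rightarrow\mathcal N(0,V^g)\quad\text{and}\quad N\operatorname{Var}(\hat g_N)\to V^g,\tag{1}$$

and whether $V^g$ can be estimated from the posterior alone.

Section 2 answers both questions for generic $\mathbb F$, and Section 3 treats arbitrary $\mathbb F$. The proofs are in the appendices.

### 1.2 Notation

Fix a bounded open set $\mathcal W\subset\mathbb C^d$ containing $\Theta$, and put $U:=\mathcal W\cap\mathbb R^d$. Let $H$ be the separable real Hilbert space of square-integrable holomorphic functions on $\mathcal W$ that are real on $U$. By Cauchy's estimates, its norm $\|\cdot\|$ controls every derivative on compact subsets of $U$.

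We will assume that $\ell_x\in H$. Let $B\subset H$ be the closed span of all the $\ell_x$, and let $\mathcal F$ be the set of distributions with $\mathbb E\|\ell_x\|^2<\infty$. For $\mathbb G\in\mathcal F$, put $\mathscr L_{\mathbb G}:=\mathbb E_{\mathbb G}[\ell_x]\in B$. We always take $\mathbb F\in\mathcal F$ and write $\mathscr L:=\mathscr L_{\mathbb F}$. We let $\theta^*$ be any maximizer of $\mathscr L$ on $\Theta$.

The extent to which data can distinguish two parameters is measured by

$$\Delta(\theta,\theta'):=\sup\{|f(\theta)-f(\theta')|:f\in B,\ \|f\|\le1\}.$$

A smooth $g$ is *identified* if $|g(\theta)-g(\theta')|\le C\Delta(\theta,\theta')$ on $\Theta$. Elements of $B$ are identified. So are smooth functions of finitely many of them, such as the model density at a given point.

A family $\mathcal G\subset\mathcal F$ is *spanning* if $\{\mathscr L_{\mathbb G}:\mathbb G\in\mathcal G\}$ has dense span in $B$. The point masses are one example. A distribution has *full support* if no proper closed subspace of $B$ contains $\ell_x$ almost surely.

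Primes and parenthesized superscripts denote Fréchet derivatives on $B$, and $\rho_*\nu$ is the image of a measure $\nu$ under a map $\rho$. We write $y^\beta=\prod_jy_j^{\beta_j}$. Positive constants $c$ and $C$ may change from line to line but never depend on $N$.

### 1.3 Three estimators of $V^g$

The sandwich estimator inverts the Hessian of $\hat{\mathscr L}$ at its maximizer, and need not be defined in our setting. The bootstrap estimator $V^{\rm Boot}$ is $N$ times the conditional variance of $T_N(\frac1N\sum_nw_n\ell_{x_n})$, where $w$ is the multinomial vector of resampling counts. The IJ estimator of Giordano and Broderick (2023) is

$$\psi_n:=N\operatorname{Cov}_{\rm post}\big(g(\theta),\ell(x_n\mid\theta)\big)=T_N'(\hat{\mathscr L})[\ell_{x_n}],\qquad V^{\rm IJ}:=\frac1N\sum_{n=1}^N(\psi_n-\bar\psi)^2,$$

where $\bar\psi$ is the average of the $\psi_n$. Like them, we analyze exact posterior covariances and set Monte Carlo error aside.

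## 2 The generic case

### 2.1 Intuition

We begin with a model in which no BCLT holds for $\theta$.

**Example 1.** Take the model $\mathcal N(\theta_1\theta_2,1)$ with a uniform prior on $[-1,1]^2$. Suppose $\mathbb F$ has mean $\mu\in(0,1)$. The posterior accumulates along two arcs of the hyperbola $\theta_1\theta_2=\mu$, so the posterior of $g=\theta_1^2$ does not concentrate. Nevertheless, its mean is close to

$$t(\bar x),\qquad\text{where}\quad t(s):=\mathbb E_\pi[\theta_1^2\mid\theta_1\theta_2=s]=\frac{1-s^2}{2\log(1/s)}.$$

This is a smooth function of the sample mean. One therefore expects (1) to hold with $V^g=t'(\mu)^2\operatorname{Var}(x)$. ◀

For a general model and generic $\mathbb F$, we will find finitely many coordinate patches $(s,y)$ in which *every* $f\in B$ near $\mathscr L$ satisfies

$$\max f-f=t^\top R_f\,t+m(y)A_f,\qquad t=s-s_f.$$

Here the matrix $R_f$ is positive definite, $A_f$ is positive, and both are smooth. The factor $m$ is a monomial (or zero) that does not depend on $f$.

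The singularities of the model are carried by $m$. The data can move the center $s_f$ and alter the coefficients, but they cannot alter $m$. After centering at $s_f$, a derivative in $f$ brings down a factor of order $N(|t|^2+m)$ from the exponent. This factor is of order one under the posterior, so the derivatives of $T_N$ stay bounded.

The main task is to show that this form is generic, with a single set of coordinates serving all of the infinite-dimensional space $B$.

### 2.2 Consistency theorem

We impose the following conditions throughout the paper.

**Assumption 1.**

1. The functions $b_1,\dots,b_p$ are real analytic on $U$, and none vanishes identically on a component of $U$. The set $\Theta$ is the closure of $\Theta^\circ:=\{\theta\in U:\text{all }b_i(\theta)>0\}$, and is a nonempty compact subset of $U$.
2. The prior is a probability measure with density $b_0\prod_{i\ge1}b_i^{\alpha_i}$ on $\Theta^\circ$. Here $b_0$ is smooth and positive on $U$, and $\alpha_i\in\mathbb R$.
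3. Each $\ell_x$ extends to an element of $H$, measurably in $x$.

These conditions are of the kind used in singular learning theory. Item 3 holds, for a small enough $\mathcal W$, if $\ell$ is a finite sum of products of statistics and analytic functions of $\theta$. It also holds if the sample space is compact and the model density is positive and jointly analytic near its domain.

Thus, on compact parameter sets where the density is positive, the assumption covers factor analysis, reduced rank regression and linear mixed models. It also covers latent class models, and Gaussian mixtures and $\tanh$ networks with bounded data. Finite unions of models of different dimensions are included, since $U$ may be disconnected and a model may be padded with unused coordinates.

We next make the coordinates of Section 2.1 precise.

**Definition 1.** Let $0\le k\le d$, let $D\subset\mathbb R^k$ be an open ball (a point if $k=0$), and put $Y:=[0,1]^{d-k}$. A *chart system* consists of finitely many smooth maps $\rho_a:\bar D\times Y\to\Theta$, finite measures $\nu_a=y^{\beta_a}ds\,dy$, and functions $m_a(y)$, each zero or a nonconstant monomial. We require that

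$$\pi=\pi_0+\sum_a(\rho_a)_*(\chi_a\nu_a),\qquad(\rho_a)_*\nu_a\le C\pi,\qquad S(\rho_a(s,y))=s.\tag{2}$$

Here $\pi_0$ is a nonnegative measure, each $\chi_a\ge0$ is smooth and vanishes for $s$ near $\partial D$, and $S$ is analytic near the images of the $\rho_a$.

**Definition 2.** A function $\mathscr L\in B$ is *stable* if some chart system has the following properties.

1. For all $a,a',s,y$, we have $\Delta(\rho_a(s,y),\rho_{a'}(s,0))\le Cm_a(y)$. By Lemma 2 in Appendix A, every identified $f$ can then be written, with smooth $f^0$ and $f_a^1$, as
$$f(\rho_a(s,y))=f^0(s)+m_a(y)f_a^1(s,y).$$
2. The function $\mathscr L^0$ has a negative definite Hessian on $\bar D$ and a critical point $s^*\in D$.
3. Whenever $m_a\not\equiv0$, we have $\mathscr L_a^1<0$ on $\bar D\times Y$. Also, $\mathscr L<\mathscr L^0(s^*)$ on the support of $\pi_0$.

A distribution $\mathbb F$ is stable if $\mathscr L_{\mathbb F}$ is.

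A unique, interior, nondegenerate maximum is the special case in which $k=d$ and the only chart is the identity. Example 1 is stable with $k=1$, $m_a\equiv0$, $s=\theta_1\theta_2$ and $\theta_1=\pm(s+(1-s)y)$. The charts are needed only for the proofs, and computing $V^{\rm IJ}$ never requires finding them.

Our first theorem says that stability is the rule in every model.

**Theorem 1.** (See proof in Appendix B.) *Let Assumption 1 hold.*

1. *The stable functions form an open subset of $B$.*
2. *Every spanning family contains distributions $\mathbb G_1,\dots,\mathbb G_q$ such that, for every $\mathbb F\in\mathcal F$, the mixture*
$$\Big(1-\sum_i\varepsilon_i\Big)\mathbb F+\sum_i\varepsilon_i\mathbb G_i$$
*is stable for all $\varepsilon$ in the open simplex outside a relatively closed Lebesgue null set.*
3. *A draw from a Dirichlet process whose base distribution lies in $\mathcal F$ and has full support is almost surely stable.*

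In particular, the stable distributions are open and dense in $\mathcal F$ for the distance $\int(1+\|\ell_x\|^2)\,d|\mathbb F-\mathbb F'|$. The next theorem describes the posterior near a stable function. In its statement, $S$ is set to zero off the images of the charts.

**Theorem 2.** (See proof in Appendix C.) *Let $\mathscr L$ be stable. There is an open ball $\mathcal V\subset B$ centered at $\mathscr L$ on which $f^0$ has a unique maximizer $s_f$, depending smoothly on $f$, and the following hold for every smooth $g$.*

1. *For each $j$, $\ \sup_{N\ge2}\sup_{f\in\mathcal V}\|T_N^{(j)}(f)\|<\infty$.*
2. *There is a differentiable function $T$ on $\mathcal V$ such that $T_N(f)\to T(f)$ and $T_N'(f)[u]\to T'(f)[u]$ for all $f\in\mathcal V$ and $u\in B$.*
3. *Let $\theta$ have law proportional to $e^{Nf}\pi$, and put $\mathcal I_f:=-\nabla^2f^0(s_f)$. The law of $\sqrt N(S(\theta)-s_f)$ is within $CN^{-1/2}$ of $\mathcal N(0,\mathcal I_f^{-1})$ in total variation. If $g$ is identified, then*
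$$|T_N(f)-g^0(s_f)|+\mathbb E\big|g(\theta)-g^0(s_f)-\nabla g^0(s_f)^\top(S(\theta)-s_f)\big|\le C/N.$$
*Both bounds are uniform over $f\in\mathcal V$.*

Item 3 gives a misspecified BCLT with no identifiability or rank condition on $\theta$.

**Corollary 1.** *Let $\mathbb F$ be stable. Put $\mathcal I:=\mathcal I_{\mathscr L}$ and $\Sigma:=\operatorname{Cov}_{\mathbb F}(\nabla\ell_x^0(s^*))$. The posterior of $\sqrt N(S(\theta)-s_{\hat{\mathscr L}})$ is within $O_p(N^{-1/2})$ of $\mathcal N(0,\mathcal I^{-1})$ in total variation. For identified $g$,*

$$\sqrt N(\hat g_N-g(\theta^*))\Rightarrow\mathcal N\big(0,\ \nabla g^0(s^*)^\top\mathcal I^{-1}\Sigma\,\mathcal I^{-1}\nabla g^0(s^*)\big).$$

*Proof.* Since $\|\hat{\mathscr L}-\mathscr L\|=O_p(N^{-1/2})$, we may take $f=\hat{\mathscr L}$ in Theorem 2, and $\mathcal I_{\hat{\mathscr L}}-\mathcal I=O_p(N^{-1/2})$. By Definition 2, $\theta^*=\rho_a(s^*,y)$ for some $a$ and $y$ with $m_a(y)=0$. Hence $g(\theta^*)=g^0(s^*)$. The derivative of $f\mapsto s_f$ at $\mathscr L$ is $u\mapsto\mathcal I^{-1}\nabla u^0(s^*)$, so the delta method gives the limit. ∎

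We can now state our main result, in which $g$ need not be identified.

**Theorem 3.** (See proof in Appendix C.) *Let $\mathbb F$ be stable and let $g$ be smooth. Put $\psi(x):=T'(\mathscr L)[\ell_x-\mathscr L]$ and $V^g:=\mathbb E\psi(x)^2$.*

1. *We have $\sqrt N(\hat g_N-\mathbb E\hat g_N)-N^{-1/2}\sum_n\psi(x_n)\to0$ in mean square. In particular, (1) holds.*
2. *The influence scores and the IJ are consistent:*
$$\frac1N\sum_n\big(\psi_n-\bar\psi-\psi(x_n)\big)^2\xrightarrow{p}0\qquad\text{and}\qquad V^{\rm IJ}\xrightarrow{p}V^g.$$
*If $\mathbb E\|\ell_x\|^4<\infty$, then $V^{\rm IJ}-N\operatorname{Var}(\hat g_N)=O_p(N^{-1/2})$.*
3. *With probability tending to one, simultaneously for all weights $w\in\mathbb R^N$,*
$$\Big|T_N\Big(\frac1N\sum_nw_n\ell_{x_n}\Big)-\hat g_N-\frac1N\sum_n(w_n-1)\psi_n\Big|\le C\Big\|\frac1N\sum_n(w_n-1)\ell_{x_n}\Big\|^2.$$
*Moreover, $V^{\rm Boot}-V^{\rm IJ}=O_p(N^{-1/2})$.*

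For identified $g$ we have $T(f)=g^0(s_f)$, so $V^g$ is the sandwich variance of Corollary 1. If it is positive, the usual normal interval with standard error $(V^{\rm IJ}/N)^{1/2}$ has asymptotically exact coverage for $g(\theta^*)$. Item 3 also justifies using influence scores to predict the effect of deleting or reweighting observations.

Giordano and Broderick (2023) argue that the IJ can fail when a growing number of parameters have posteriors that do not concentrate. Theorem 3 shows that, in fixed dimension, lack of concentration is not itself an obstacle.

## 3 Exceptional distributions

Correct specification is typically not generic, so Theorem 1 leaves out a case of traditional interest. The IJ can indeed fail there.

**Example 2.** Take the model $\mathcal N(\theta,1)$ with a uniform prior on $[0,1]$, let $g(\theta)=\theta$, and let $\mathbb F=\mathcal N(0,1)$. Then $\sqrt N\hat g_N$ converges in law to the mean of $\mathcal N(Z,1)$ truncated to $(0,\infty)$, where $Z$ is standard normal. The IJ converges in law to the squared slope of this nonlinear function at $Z$, which is random. ◀

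We now show that such failures cannot be repaired by another method. In this section $\mathbb F$ has full support. This can always be arranged by deleting an $\mathbb F$-null set from the sample space before defining $B$.

**Definition 3.** For bounded $h$ with $\mathbb E_{\mathbb F}h=0$, put $\mathbb F_{N,h}:=(1+h/\sqrt N)\mathbb F$. Let $\sigma_N:=\max\{N^{-1/2},\operatorname{sd}_{\mathbb F}(\hat g_N)\}$. The *sampling distribution* is the law of $\hat g_N-\mathbb E\hat g_N$.

An estimator of the sampling distribution is *locally consistent* at $\mathbb F$ if the following holds under sampling from each $\mathbb F_{N,h}$, including $h=0$. After the estimate and the true sampling distribution are both rescaled by $\sigma_N^{-1}$, their bounded Lipschitz distance tends to zero in probability.

The analysis divides according to whether

$$K(\theta):=\mathscr L(\theta^*)-\mathscr L(\theta)\ge c\,\Delta(\theta,\theta^*)^2\quad\text{for all }\theta\in\Theta.\tag{3}$$

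Appendix D.1 shows that (3) is equivalent to Watanabe's relatively finite variance condition, $\mathbb E(\ell_x(\theta)-\ell_x(\theta^*))^2\le CK(\theta)$. It also shows that (3) holds when $\mathbb F$ is correctly specified or stable. By Theorem 1, Watanabe's condition is therefore generic.

**Theorem 4.** (See proof in Appendix D.) *Let $\mathbb F\in\mathcal F$ have full support.*

1. *Suppose (3) holds and $g$ is identified. Then $N\operatorname{Var}(\hat g_N)$ has a finite limit $V^g$, and $V^{\rm IJ}$ converges in law to a variable with mean at least $V^g$. The following are equivalent:*
   - *(a) $V^{\rm IJ}\to V^g$ in probability.*
   - *(b) $\mathcal N(0,V^{\rm IJ}/N)$ is locally consistent.*
   - *(c) Some estimator of the sampling distribution is locally consistent.*
2. *Suppose (3) fails. Then there is an identified $g$ for which no estimator of the sampling distribution is locally consistent.*

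*Consequently, the IJ normal approximation is locally consistent for all identified $g$ if and only if every identified $g$ admits some locally consistent estimator.*

The competing estimators are unrestricted. They include the bootstrap, subsampling, bagged posteriors, and procedures tailored to the singularities of the model.

## 4 Conclusion

In compact analytic models, the IJ does not need the regularity behind the Laplace approximation. At generic data distributions it is consistent for every smooth quantity. At every data distribution, it succeeds for the class of identified quantities whenever any method does.

These results have limits. Our constants depend on the model and on $\mathbb F$, and may deteriorate near the exceptional set. The variance $V^g$ can be zero, in which case we do not claim relative accuracy. We require more smoothness and compactness than Giordano and Broderick (2023), and we do not treat growing dimension.

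# Appendices

## A Background and lemmas

### A.1 Two results from real analytic geometry

**Resolution** (Hironaka, 1964; Watanabe, 2009, Theorems 2.3 and 2.8). Let $f_1,\dots,f_n$ be real analytic and not identically zero near a point of $\mathbb R^d$. There are a neighborhood $V$ of the point, a $d$-dimensional analytic manifold $\tilde V$, and a proper analytic map $\rho:\tilde V\to V$ that is an isomorphism off the zero set of $\prod_if_i$. Near each point of $\tilde V$ there are coordinates in which $\det\rho'$ and every $f_i\circ\rho$ are monomials times nonvanishing analytic functions.

**Definability** (van den Dries and Miller, 1996). Functions obtained from analytic functions on compact semianalytic sets by algebraic operations and constrained maximization are definable in the structure $\mathbb R_{\rm an}$. A definable function on $\mathbb R^q$ is analytic on an open set with null complement. As $t\downarrow0$, a definable function of one variable is either eventually zero or asymptotic to a nonzero multiple of a power $t^\gamma$.

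### A.2 Lemmas

The first lemma shows that finitely many expected log likelihoods control all of $B$.

**Lemma 1.** *Every spanning family contains $\mathbb G_1,\dots,\mathbb G_q$ such that $\eta:=(\mathscr L_{\mathbb G_1},\dots,\mathscr L_{\mathbb G_q})$ satisfies*

$$c|\eta(\theta)-\eta(\theta')|\le\Delta(\theta,\theta')\le C|\eta(\theta)-\eta(\theta')|\quad\text{on }\Theta\times\Theta.$$

*Proof.* Only the upper bound needs proof. Write $\delta f(\theta,\theta'):=f(\theta)-f(\theta')$, and fix a point of $\Theta\times\Theta$. The ring of analytic germs at this point is Noetherian. Hence the ideal generated by $\{\delta f:f\in B\}$ is generated by finitely many $\delta f_i$.

Let $B_n$ be the set of $f\in B$ with $|\delta f|\le n\max_i|\delta f_i|$ on the ball of radius $1/n$ about the point. These sets are closed, convex and symmetric, and their union is $B$. By Baire's theorem, one of them contains a ball about the origin.

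Covering $\Theta\times\Theta$ by finitely many of the resulting neighborhoods and pooling the generators gives

$$|\delta f|\le C_0\|f\|\max_i|\delta f_i|\quad\text{on }\Theta\times\Theta,\text{ for all }f\in B.$$

Choose finite linear combinations $\tilde f_i$ of the $\mathscr L_{\mathbb G}$ with $\|f_i-\tilde f_i\|\le1/(2C_0)$. Applying the display to $f_i-\tilde f_i$ gives $\max_i|\delta f_i|\le2\max_i|\delta\tilde f_i|$. Take $\mathbb G_1,\dots,\mathbb G_q$ to be the distributions that occur in the $\tilde f_i$. ∎

**Lemma 2.** *Let $\phi$ be smooth on $\bar D\times Y$ with $|\phi|\le Cy^\kappa$ for a monomial $y^\kappa$. Then $\phi=y^\kappa\phi^1$ with $\phi^1$ smooth, and $\|\phi^1\|_{C^j}\le C_j\|\phi\|_{C^{j+|\kappa|}}$.*

*Proof.* If $\kappa_i\ge1$, then $\phi$ vanishes on $\{y_i=0\}$, so $\phi=y_i\int_0^1\partial_i\phi(\dots,uy_i,\dots)\,du$. The integral satisfies the hypothesis with $\kappa_i$ reduced by one. Iterate. ∎

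In Definition 2, we apply this to $\phi=f\circ\rho_a-f^0$. Here $f^0(s):=f(\rho_a(s,0))$, which does not depend on $a$. When $m_a\equiv0$ we put $f_a^1=0$. The maps $f\mapsto f^0$ and $f\mapsto f_a^1$ are then bounded and linear from $B$ to every $C^j$.

The next lemma is classical (Arnold, Gusein-Zade and Varchenko, 1988). We include a proof to cover real exponents.

**Lemma 3.** *Let $m(y)=y^\kappa$ be a nonconstant monomial, and let every $\beta_j>-1$. Suppose that $\lambda:=\min_j(\beta_j+1)/\kappa_j$ is attained by exactly $r$ indices, and put $c_N:=N^{-\lambda}(\log N)^{r-1}$. If $\phi(y,v)$ is continuous on $Y\times[0,\infty)$ and $|\phi|\le Ce^{-cv}$, then*

$$c_N^{-1}\int_Y\phi(y,Nm(y))\,y^\beta dy$$

*has a finite limit, which is positive if $\phi>0$. The same holds for $m\equiv0$ with $c_N:=1$.*

*Proof.* The case $m\equiv0$ is trivial. Otherwise, let $J$ be the set of minimizing indices, and fix $\bar y\in Y$ with positive entries. Substitute $\omega_j=\kappa_j\log(\bar y_j/y_j)$ for $j\in J$. The $y_J^{\beta_J}dy_J$-mass of $\{y_J\le\bar y_J,\ y_J^{\kappa_J}\le\epsilon\}$ becomes a Gamma tail with shape $r$ and rate $\lambda$. As $\epsilon\to0$, it is asymptotic to $c_0\epsilon^\lambda\log^{r-1}(1/\epsilon)$, where $c_0>0$ does not depend on $\bar y$. For all $\epsilon>0$, it is at most $C\epsilon^\lambda(1+\log_+(1/\epsilon))^{r-1}$.

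Put $\epsilon=v/(N\prod_{j\notin J}y_j^{\kappa_j})$ and integrate over the other coordinates. Since $\beta_j-\lambda\kappa_j>-1$ for $j\notin J$, dominated convergence gives

$$c_N^{-1}\int\mathbb 1\{y\le\bar y,\ Nm(y)\le v\}\,y^\beta dy\ \to\ c_0v^\lambda\prod_{j\notin J}\int_0^{\bar y_j}y_j^{\beta_j-\lambda\kappa_j}dy_j.$$

The left side is also at most $C(1+v)^\lambda$. So the normalized image measures of $(y,Nm(y))$ converge vaguely to a nonzero measure, with a uniform polynomial growth bound. The claim follows. ∎

The last lemma adapts a resolution to a given map $S$. Sard's theorem makes this possible at almost every level of $S$.

**Lemma 4.** *Let $U_0\subset U$ be open, and let $P:U_0\to\mathbb R$ and $S:U_0\to\mathbb R^k$ be analytic. There is a null set $\mathcal E\subset\mathbb R^k$, empty if $k=0$, with the following property. Let $s^*\notin\mathcal E$, and let $\Theta^*\subset\Theta\cap\{P=0,\ S=s^*\}$ be nonempty and compact. Then there is a chart system with this $S$, with images in $U_0$, and with $D$ centered at $s^*$, such that:*

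1. *$P\circ\rho_a=m_a^2P_a$, where $P_a$ is smooth and nowhere zero;*
2. *the support of $\pi_0$ is disjoint from $\Theta^*$.*

*These properties persist if $D$ is replaced by a smaller concentric ball and $\chi_a$ and $\pi_0$ are adjusted.*

*Proof.* Near each point of $U_0$, resolve $b_1,\dots,b_p$ and $P$, omitting $P$ where it vanishes identically. Choose countably many of the neighborhoods $V$ to cover $U_0$, and countably many coordinate systems $u$ to cover each $\tilde V$. For each coordinate system and each $I\subset\{1,\dots,d\}$, collect the critical values of $S\circ\rho$ restricted to $\{u_I=0\}$. Their union $\mathcal E$ is null by Sard's theorem.

Let $s^*\notin\mathcal E$, and take a point of some $\tilde V$ lying over $\Theta^*$. Let $I$ index the coordinates that vanish at this point. The restriction of $S\circ\rho$ to $\{u_I=0\}$ is a submersion there. We may therefore use new coordinates $(s,y)$, where $s=S\circ\rho$ and $y$ consists of $u_I$ and $d-k-|I|$ of the other $u_j$, shifted to vanish at the point.

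On a small closed box about the point, each resolved function and the Jacobian is a monomial *in $y$ alone* times a nonvanishing function. If $P$ was not omitted, its monomial is nonconstant because $P=0$ on $\Theta^*$.

Split the box into orthants in $y$. On each open orthant, $\rho$ is injective and every $b_i\circ\rho$ has constant sign. Keep the orthants on which all these signs are positive. After reflection and rescaling, each gives a map $\rho_a$ into $\Theta$ under which $\pi$ pulls back to $y^{\beta_a}ds\,dy$ times a smooth positive function. Thus $\nu_a$ is finite and $(\rho_a)_*\nu_a\le C\pi$. Replacing each $y_j$ by its square preserves these properties and gives item 1.

Take a finite partition of unity near $\Theta^*$ with compact supports in the sets $V$. Since $\rho$ is proper, the preimage of the part of $\Theta^*$ in each support is compact. Cover it by finitely many boxes, and take a subordinate partition of unity on $\tilde V$. Multiplying the two partitions gives (2), with a remainder $\pi_0\ge0$ that vanishes near $\Theta^*$. At least one orthant is kept, because $\pi$ has support $\Theta$.

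Finally, multiply each $\chi_a$ by a cutoff in $s$ that equals one near $s^*$ and has compact support in a common small ball $D$. The mass removed stays away from $\Theta^*$, and we add it to $\pi_0$. The same step allows $D$ to be shrunk further. ∎

## B Proof of Theorem 1

### B.1 Openness

Keep the chart system fixed. Item 1 of Definition 2 does not involve $\mathscr L$. The inequalities in items 2 and 3 are strict on compact sets, so they persist under small perturbations in $B$ by Lemma 2. The critical point persists by the implicit function theorem.

### B.2 Almost every mixture is stable

Take $\eta$ from Lemma 1, and put $\mathscr L_\mu:=\mathscr L+\mu^\top\eta$. The mixture in the theorem has expected log likelihood $(1-\sum_i\varepsilon_i)\mathscr L_\mu$, where $\mu=\varepsilon/(1-\sum_i\varepsilon_i)$. This change of variables is a diffeomorphism onto $(0,\infty)^q$, and stability is invariant under positive scaling. It therefore suffices to show that $\mathscr L_\mu$ is stable for almost every $\mu\in\mathbb R^q$. The exceptional set is closed by B.1.

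**Step 1: choosing $\mu$.** The function $\Lambda(\mu):=\max_\Theta\mathscr L_\mu$ is convex and definable. On an open set of full measure it is analytic. After removing zero sets of minors, we may also assume that $\nabla^2\Lambda$ has locally constant rank there.

By the constant rank theorem, this set is a countable union of open sets $\Omega$ of the following kind. There are analytic coordinates $(s,z)\in\mathbb R^k\times\mathbb R^{q-k}$ on an open set $\Omega'\subset\mathbb R^q$ such that $\nabla\Lambda$ maps $\Omega$ into $\{z=0\}$ and $s\circ\nabla\Lambda$ is a submersion.

Fix one such $\Omega$. On $U_0:=\eta^{-1}(\Omega')$, define

$$S:=s\circ\eta,\qquad Z:=z\circ\eta,\qquad P:=|Z|^2.$$

Let $\mathcal E$ be the null set of Lemma 4. The preimage of a null set under a submersion is null. Hence $s^*:=s(\nabla\Lambda(\mu))\notin\mathcal E$ for almost every $\mu\in\Omega$. Fix such a $\mu$, and write $\eta^*:=\nabla\Lambda(\mu)$ and $K_\mu:=\Lambda(\mu)-\mathscr L_\mu$.

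**Step 2: growth of $K_\mu$.** For $\theta\in\Theta$ and $v\in\mathbb R^q$, the inequality $\mathscr L_{\mu+v}(\theta)\le\Lambda(\mu+v)$ can be rewritten as

$$K_\mu(\theta)\ge v^\top(\eta(\theta)-\eta^*)-\big[\Lambda(\mu+v)-\Lambda(\mu)-v^\top\eta^*\big].\tag{4}$$

The bracket is $O(|v|^2)$ for small $v$. Taking $v$ to be a small fixed multiple of $\eta(\theta)-\eta^*$ gives $K_\mu\ge c|\eta-\eta^*|^2$ on $\Theta$. In particular, $\eta=\eta^*$ on the set $\Theta^*$ of maximizers of $\mathscr L_\mu$.

Near $\mu$, the set $\{\nabla\Lambda=\eta^*\}$ is a submanifold with tangent space $\ker\nabla^2\Lambda(\mu)$. It is also convex, being the set of minimizers of a convex function. It therefore contains a neighborhood of $\mu$ in $\mu+\ker\nabla^2\Lambda(\mu)$. So the bracket in (4) vanishes for small $v$ in this kernel. With $\Pi$ the orthogonal projection onto the kernel, we obtain $K_\mu\ge c|\Pi(\eta-\eta^*)|$.

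The tangent space of $\{z=0\}$ at $\eta^*$ is the range of $\nabla^2\Lambda(\mu)$, which is the orthogonal complement of its kernel. Consequently,

$$|z(\eta)|\le C|\Pi(\eta-\eta^*)|+C|\eta-\eta^*|^2$$

on compact subsets of $\Omega'$. Combining these bounds gives, on each compact subset of $\Theta\cap U_0$,

$$K_\mu\ge c\big(|S-s^*|^2+|Z|\big).\tag{5}$$

**Step 3: the charts.** Apply Lemma 4 to $\Theta^*$. Then $cm_a\le|Z\circ\rho_a|\le Cm_a$. In the coordinates of $\Omega'$, the points $\eta(\rho_a(s,y))$ and $\eta(\rho_{a'}(s,0))$ are $(s,Z\circ\rho_a)$ and $(s,0)$. They are therefore within $Cm_a(y)$ of each other. Lemma 1 now gives item 1 of Definition 2.

Since $\eta(\rho_a(s^*,0))=\eta^*$, Lemma 1 also gives $\mathscr L_\mu^0(s^*)=\Lambda(\mu)$. Thus (5) reads

$$\mathscr L_\mu^0(s^*)-\mathscr L_\mu^0(s)-m_a(y)\,(\mathscr L_\mu)_a^1(s,y)\ge c\big(|s-s^*|^2+m_a(y)\big).$$

Setting $y=0$ shows that $s^*$ is a nondegenerate maximum of $\mathscr L_\mu^0$. Setting $s=s^*$ shows that $(\mathscr L_\mu)_a^1(s^*,\cdot)\le-c$ on $Y$ whenever $m_a\not\equiv0$. After shrinking $D$, both strict sign conditions hold for all $s\in\bar D$. The support of $\pi_0$ avoids $\Theta^*$, so $\mathscr L_\mu<\Lambda(\mu)$ there. Hence $\mathscr L_\mu$ is stable.

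### B.3 Dirichlet processes

Write the draw in stick-breaking form, and condition on its IID atoms. Almost surely, their log likelihoods are dense in the support of the law of $\ell_x$, so the corresponding point masses are spanning.

The conclusion of Lemma 1 survives the addition of further distributions. It therefore holds for the first $q$ point masses, where $q$ depends only on the atoms. That conclusion is the only property of the $\mathbb G_i$ used in B.2.

The first $q$ weights have a Lebesgue density. They are independent of the normalized remainder of the draw, which lies in $\mathcal F$ almost surely. Apply B.2 with this remainder as $\mathbb F$. ∎

## C Expansion of posterior means

### C.1 Proof of Theorem 2

**Step 1: the exponent.** Choose $\mathcal V$ so small that the strict inequalities of Definition 2 hold uniformly over $f\in\mathcal V$, and $s_f$ stays in a compact subset of $D$. By the implicit function theorem, $s_f$ is smooth in $f$. Its derivatives are bounded on $\mathcal V$, since they are polynomials in $\mathcal I_f^{-1}$ and derivatives controlled by Lemma 2.

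Put $s=s_f+t$. Taylor's formula gives

$$K_a(f,t,y):=f^0(s_f)-f(\rho_a(s_f+t,y))=t^\top R(f,t)\,t+m_a(y)A_a(f,t,y),$$

where

$$R(f,t):=-\int_0^1(1-u)\nabla^2f^0(s_f+ut)\,du,\qquad A_a(f,t,y):=-f_a^1(s_f+t,y).$$

If $m_a\equiv0$, take $A_a:=1$ instead. We have $R\succeq cI$ and $A_a\ge c$. Every derivative of $R$ and $A_a$ in $(f,t)$ is bounded. Writing $E_a:=|t|^2+m_a(y)$, it follows that

$$cE_a\le K_a\le CE_a\qquad\text{and}\qquad\|\partial_f^jK_a\|\le C_jE_a.\tag{6}$$

**Step 2: derivative bounds.** Define $I_N^g(f):=\int g\,e^{N(f-f^0(s_f))}d\pi$, so that $T_N=I_N^g/I_N^1$. With $\phi_a:=(g\circ\rho_a)\chi_a$, equation (2) gives

$$I_N^g(f)=\sum_a\int_{\mathbb R^k\times Y}\phi_a(s_f+t,y)\,e^{-NK_a}\,y^{\beta_a}dt\,dy+\int g\,e^{N(f-f^0(s_f))}d\pi_0.\tag{7}$$

The chart integrands extend smoothly by zero, because $\chi_a$ vanishes near $\partial D$.

Let $c_{a,N}$ be the rate of Lemma 3 for $(m_a,\beta_a)$, and put $\bar c_N:=N^{-k/2}\max_ac_{a,N}$. That lemma and Gaussian integration give, for every $j$,

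$$\int_{\mathbb R^k\times Y}(1+NE_a)^je^{-cNE_a}\,y^{\beta_a}dt\,dy\le C_j\bar c_N.\tag{8}$$

For a lower bound, use $(\rho_a)_*\nu_a\le C\pi$:

$$I_N^1(f)\ge c\max_a\int_{\{|t|\le c\}\times Y}e^{-CNE_a}\,y^{\beta_a}dt\,dy\ge c\,\bar c_N.\tag{9}$$

By (6), the $j$th derivative in $f$ of $\phi_ae^{-NK_a}$ is at most $C_j(1+NE_a)^je^{-cNE_a}$. The $j$th derivative of the $\pi_0$ term in (7) is $O(N^je^{-cN})$. So (8) gives $\|(I_N^g)^{(j)}\|\le C_j\bar c_N$ on $\mathcal V$. The quotient rule and (9) prove item 1.

**Step 3: freezing $t$.** Since $R(f,0)=\mathcal I_f/2$, we compare $\phi_a(s_f+t,y)e^{-NK_a}$ with

$$\phi_a(s_f,y)\,e^{-Nm_a(y)A_a(f,0,y)}\,e^{-Nt^\top\mathcal I_ft/2}.\tag{10}$$

To do so, replace $t$ by $ut$ in the arguments of $\phi_a$, $R$ and $A_a$ only, and differentiate in $u\in[0,1]$. This bounds the difference by

$$C|t|(1+NE_a)e^{-cNE_a}.$$

The bound also holds when $s_f+t\notin D$, since the original integrand is then zero and $|t|\ge c$. By (8), the absolute difference has integral $O(N^{-1/2}\bar c_N)$, even after multiplication by $1+\sqrt N|t|$.

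Lemma 3 applies to the $y$-integral of (10), and each ratio $N^{-k/2}c_{a,N}/\bar c_N$ converges. Hence $I_N^g(f)/\bar c_N$ converges. By (9), $T_N(f)$ has a limit $T(f)$.

For small $\epsilon$, item 1 gives

$$|T_N(f+\epsilon u)-T_N(f)-\epsilon T_N'(f)[u]|\le C\epsilon^2\|u\|^2.$$

So $T_N'(f)[u]$ is a Cauchy sequence, and its limit is the Fréchet derivative of $T$. This proves item 2.

For item 3, take $g=1$ in (10). The $t$-marginal of the sum over $a$ is then proportional to $\mathcal N(0,\mathcal I_f^{-1}/N)$. The error bound and (9) give the total variation claim, since $\pi_0$ has exponentially small posterior weight.

The weighted error bound shows that the posterior mean of $t$ is $O(1/N)$. By (8), the posterior mean of $E_a$, summed over charts, is also $O(1/N)$. For identified $g$,

$$g\circ\rho_a=g^0(s_f)+\nabla g^0(s_f)^\top t+O(E_a),$$

which gives the remaining claim. ∎

### C.2 Proof of Theorem 3

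Let $f$ lie in the ball concentric with $\mathcal V$ of half its radius. For every $u\in B$,

$$|T_N(f+u)-T_N(f)-T_N'(f)[u]|\le C\min\{\|u\|^2,\|u\|\}.\tag{11}$$

For small $u$, this is Taylor's theorem with Theorem 2. For other $u$, it follows from $|T_N|\le\max_\Theta|g|$ and $\|T_N'(f)\|\le C$.

Put $\xi_N:=\sqrt N(\hat{\mathscr L}-\mathscr L)$. By the Hilbert space central limit theorem, $\xi_N$ converges in law to a centered Gaussian $\xi$. Since $\mathbb E\|\xi_N\|^2=\mathbb E\|\xi\|^2$, the sequence $\|\xi_N\|^2$ is uniformly integrable.

Put $\psi^N(x):=T_N'(\mathscr L)[\ell_x-\mathscr L]$. By Theorem 2 and dominated convergence, $\psi^N\to\psi$ in $L^2(\mathbb F)$.

*Item 1.* By (11),

$$\sqrt N\big(\hat g_N-T_N(\mathscr L)\big)=\frac1{\sqrt N}\sum_n\psi^N(x_n)+\mathscr R_N,\qquad|\mathscr R_N|\le C\|\xi_N\|\min\{1,\|\xi_N\|/\sqrt N\}.$$

Uniform integrability gives $\mathbb E\mathscr R_N^2\to0$. Centering and replacing $\psi^N$ by $\psi$ proves item 1.

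*Item 2.* When $\hat{\mathscr L}\in\mathcal V$, the bounds on $T_N'$ and $T_N''$ give

$$|\psi_n-\bar\psi-\psi^N(x_n)|\le C\|\hat{\mathscr L}-\mathscr L\|\,(1+\|\ell_{x_n}-\mathscr L\|).$$

The average square of the right side is $O_p(1/N)$. Together with $\psi^N\to\psi$ in $L^2$ and the law of large numbers, this proves both consistency statements.

With four moments, $\mathbb E\mathscr R_N^2=O(1/N)$. Hence $N\operatorname{Var}(\hat g_N)=\mathbb E(\psi^N)^2+O(N^{-1/2})$. The last display and Chebyshev's inequality give $V^{\rm IJ}=\mathbb E(\psi^N)^2+O_p(N^{-1/2})$, which proves the rate.

*Item 3.* The first claim is (11) with $f=\hat{\mathscr L}$ and $u=\frac1N\sum_n(w_n-1)\ell_{x_n}$.

Under bootstrap weights, $u$ is conditionally an average of $N$ centered IID elements of $B$. The linear term has conditional variance exactly $V^{\rm IJ}/N$. Moreover,

$$\mathbb E_w\|u\|^4\le\frac C{N^2}\Big(\frac1N\sum_n\|\ell_{x_n}\|^2\Big)^2+\frac C{N^4}\sum_n\|\ell_{x_n}\|^4=O_p(N^{-2}),$$

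because the second term is bounded by the first. So the remainder in (11) has conditional second moment $O_p(N^{-2})$. The Cauchy–Schwarz inequality gives $V^{\rm Boot}-V^{\rm IJ}=O_p(N^{-1/2})$. ∎

## D Proof of Theorem 4

### D.1 The growth condition

Consider the distributions $\mathbb F(\cdot\mid A)$, where $\mathbb F(A)>0$ and $\|\ell_x\|$ is bounded on $A$. This family is spanning. Indeed, a vector orthogonal to all its expected log likelihoods is almost surely orthogonal to $\ell_x$, and so is zero by full support.

Take $\eta$ from Lemma 1 for this family, with sets $A_1,\dots,A_q$. Put $\delta:=\ell_x(\theta)-\ell_x(\theta^*)$. Then

$$c\,\Delta(\theta,\theta^*)^2\le\sum_i\mathbb E[\delta^2\mathbb 1_{A_i}]\le q\,\mathbb E\delta^2\le C\Delta(\theta,\theta^*)^2.$$

So (3) is equivalent to the relatively finite variance condition.

Under correct specification, $\mathbb Ee^\delta\le1$. Since $\delta$ is bounded on each $A_i$,

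$$\mathbb E[\delta^2\mathbb 1_{A_i}]\le C\,\mathbb E[e^\delta-1-\delta]\le CK(\theta),$$

and (3) follows.

At a stable $\mathbb F$, we have $K\ge c(|s-s^*|^2+m_a)$ and $\Delta(\cdot,\theta^*)\le C(|s-s^*|+m_a)$ on each chart. We also have $K\ge c$ on the support of $\pi_0$. Again (3) follows.

### D.2 Local consistency forces linearity

Let $W$ be an isonormal Gaussian process on the mean-zero functions in $L^2(\mathbb F)$. Realize the limit $\xi$ of $\xi_N$ by $\langle\xi,u\rangle=W(\langle\ell_x-\mathscr L,u\rangle)$. For bounded mean-zero $h$, put $\tau_h:=\mathbb E[h(x)\ell_x]$.

The product measures of $\mathbb F_{N,h}$ are contiguous to those of $\mathbb F$. By Le Cam's third lemma, $\xi_N\Rightarrow\xi+\tau_h$ under $\mathbb F_{N,h}$. Also, $\mathbb E\|\xi_N\|^2$ stays bounded under $\mathbb F_{N,h}$.

We use three standard facts (Nualart, 2006).

- Replacing $\xi$ by $\xi+\tau_h$ amounts to weighting by $\exp(W(h)-\frac12\mathbb Eh^2)$. This is the Cameron–Martin formula.
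- The $n$th Wiener chaos is the closed span of the $n$th Hermite polynomials of $W(h)$, for $\mathbb Eh^2=1$.
- Suppose $\Phi$ is $C^1$, and $\Phi$ and $\Phi'$ grow at most polynomially. The Malliavin derivative of $\Phi(\xi)$ is $x\mapsto\Phi'(\xi)[\ell_x-\mathscr L]$. Its expected squared norm is $\sum_nn\|\Phi_{[n]}\|_2^2$, where $\Phi_{[n]}$ is the $n$th chaos component of $\Phi(\xi)$.

Call $\Phi(\xi)$ *affine* if it almost surely equals a constant plus $W(h_0)$ for some mean-zero $h_0\in L^2(\mathbb F)$.

**Lemma 5.** *Let $\Phi$ be measurable with $|\Phi(z)|\le C(1+\|z\|)$. Suppose that, along a subsequence and under every $\mathbb F_{N,h}$,*

$$\sigma_N^{-1}(\hat g_N-\mathbb E\hat g_N)\Rightarrow\Phi(\xi+\tau_h)-\mathbb E\Phi(\xi+\tau_h).$$

*If a locally consistent estimator exists, then $\Phi(\xi)$ is affine.*

*Proof.* By contiguity, the rescaled estimator has the same limit in probability for every $h$. Hence the law on the right does not depend on $h$. Let $\varphi$ be its characteristic function.

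Fix a bounded mean-zero $h$ with $\mathbb Eh^2=1$, and put $M(a):=\mathbb E[\Phi(\xi)e^{aW(h)-a^2/2}]$. For real $a$ and $t$,

$$\varphi(t)\,e^{itM(a)}=\mathbb E\big[e^{it\Phi(\xi)}e^{aW(h)-a^2/2}\big].$$

Both sides are entire in $a$, so the identity holds for complex $a$. The right side has modulus at most $e^{|a|^2/2}$. Choosing $t>0$ with $\varphi(t)\ne0$ gives $-\operatorname{Im}M(a)\le C(1+|a|^2)$.

By the Borel–Carathéodory inequality, $M$ is a polynomial of degree at most two. For real $a$, we have $|M(a)|=|\mathbb E\Phi(\xi+a\tau_h)|\le C(1+|a|)$. So the degree is at most one.

Expanding in $a$, we see that $\Phi(\xi)$ is orthogonal to every Hermite polynomial of $W(h)$ of degree at least two. Bounded $h$ are dense, so all chaos components of order at least two vanish. ∎

In the rest of the proof, $u_\theta\in B$ is defined by $\langle z,u_\theta\rangle=z(\theta)-z(\theta^*)$. Thus $\|u_\theta\|=\Delta(\theta,\theta^*)$. Let $\mathbb E_z$ denote expectation under the law proportional to $\exp(-NK+\sqrt N\langle z,u_\theta\rangle)\,\pi$. At $z=\xi_N$, this law is the posterior.

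### D.3 When the growth condition holds

Define $\Phi_N(z):=\sqrt N\,\mathbb E_z[g-g(\theta^*)]$. Then

$$\sqrt N(\hat g_N-g(\theta^*))=\Phi_N(\xi_N)\qquad\text{and}\qquad\psi_n=\Phi_N'(\xi_N)[\ell_{x_n}].$$

**Step 1: convergence of $\Phi_N$.** This step is Watanabe's standard form of the likelihood. Apply Lemma 4 with $k=0$, $P=K$ and $\Theta^*=\Theta\cap\{K=0\}$. This gives $K\circ\rho_a=m_a^2A_a$ with $A_a>0$ smooth. By (3) and Lemma 2, for each identified $f$ the function $f\circ\rho_a-f(\theta^*)$ is $m_a$ times a smooth function.

Up to exponentially small terms, the numerator and denominator of $\Phi_N(z)$ are therefore sums of integrals covered by Lemma 3, with monomials $m_a^2$. As in (9), the denominator is at least a constant times the largest of the rates. Hence $\Phi_N(z)$ has a limit $\Phi(z)$ for each $z$. The same comparison gives $\mathbb E_0e^{v/2}\le C$, where $v:=NK$.

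**Step 2: bounds.** By (3), both $\sqrt N\|u_\theta\|$ and $\sqrt N|g-g(\theta^*)|$ are at most $C\sqrt v$. Jensen's inequality gives $\mathbb E_0e^{\sqrt N\langle z,u_\theta\rangle}\ge e^{-C\|z\|}$. Since $C\|z\|\sqrt v\le v/4+C^2\|z\|^2$, we obtain

$$\mathbb E_ze^{v/4}\le e^{C(1+\|z\|^2)},\qquad\text{and hence}\qquad\mathbb E_zv^{j/2}\le C_j(1+\|z\|)^j.$$

The derivatives of $\Phi_N$ are cumulants under $\mathbb E_z$. So $\|\Phi_N^{(j)}(z)\|\le C(1+\|z\|)^{j+1}$ for $j=0,1,2$.

As in Step 3 of Appendix C.1, $\Phi$ is differentiable, and its derivative is locally Lipschitz. Whenever $z_N\to z$, we have $\Phi_N(z_N)\to\Phi(z)$ and $\Phi_N'(z_N)[u]\to\Phi'(z)[u]$.

**Step 3: the limits.** Under $\mathbb F_{N,h}$, it follows that $\Phi_N(\xi_N)\Rightarrow\Phi(\xi+\tau_h)$, with convergence of means. Under $\mathbb F$, uniform integrability of $\|\xi_N\|^2$ gives $N\operatorname{Var}(\hat g_N)\to V^g:=\operatorname{Var}\Phi(\xi)$.

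The sample covariance operator of the $\ell_{x_n}$ converges in norm. Therefore, under $\mathbb F$,

$$V^{\rm IJ}\Rightarrow Q:=\int\big(\Phi'(\xi)[\ell_x-\mathscr L]\big)^2\,\mathbb F(dx).$$

By the chaos expansion,

$$\mathbb EQ=\sum_{n\ge1}n\|\Phi_{[n]}\|_2^2\ \ge\ \sum_{n\ge1}\|\Phi_{[n]}\|_2^2=V^g,$$

with equality only if $\Phi(\xi)$ is affine.

**Step 4: the equivalences.** Statement (a) forces $Q=V^g$, so it implies that $\Phi(\xi)$ is affine. Statement (c) implies the same by Lemma 5, since $\sqrt N\sigma_N$ has a positive finite limit.

Conversely, suppose $\Phi(\xi)$ is a constant plus $W(h_0)$. Its Malliavin derivative is $h_0$, so $Q=\mathbb Eh_0^2=V^g$, which is (a). By contiguity, $V^{\rm IJ}\to V^g$ under every $\mathbb F_{N,h}$. By the Cameron–Martin formula, the centered limit law is $\mathcal N(0,V^g)$ for every $h$. This proves (b), which implies (c).

### D.4 When the growth condition fails

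We will find a quantity whose posterior mean converges, at a slower rate, to a nonconstant function of $\xi$ with sublinear growth.

**Step 1: the scale.** The function

$$t\mapsto\min\{K(\theta):\theta\in\Theta,\ |\eta(\theta)-\eta(\theta^*)|\ge t\}$$

is definable and nondecreasing. Since (3) fails, it either vanishes near zero or is of exact order $t^\gamma$ with $\gamma>2$. In the first case, put $\delta_N:=1$ and $\alpha:=0$. In the second, put $\delta_N:=N^{-1/(2\gamma-2)}$ and $\alpha:=1/(\gamma-1)$. Define

$$a_N:=\sqrt N\delta_N,\qquad u_N(\theta):=u_\theta/\delta_N,\qquad K_N(\theta):=\sqrt NK(\theta)/\delta_N.$$

In both cases $\alpha<1$, and $a_N$ is a positive power of $N$. In the first case $\|u_N\|\le C$, and in the second $K_N\ge c\|u_N\|^\gamma$. Hence

$$0\le\bar\Psi_N(z):=\max_\Theta\{\langle z,u_N\rangle-K_N\}\le C(1+\|z\|)^{1+\alpha},\qquad\bar\Psi_N(0)=0.$$

Let $\theta_N$ attain the minimum above when $t$ is a small fixed multiple of $\delta_N$. Then

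$$|\eta(\theta_N)-\eta(\theta^*)|\ge c\delta_N\qquad\text{and}\qquad K_N(\theta_N)\le C.\tag{12}$$

**Step 2: a convex limit.** Consider the convex function

$$\Psi_N(z):=a_N^{-1}\log\int e^{a_N(\langle z,u_N\rangle-K_N)}\,d\pi.$$

Apply Lemma 4 with $k=0$, $P\equiv0$ and $\Theta^*=\Theta$. The resulting charts are Lipschitz and cover $\Theta$. So every ball of radius $1/N$ centered in $\Theta$ has prior mass at least $cN^{-C}$.

The exponent in the integral is $CN(1+\|z\|)$-Lipschitz in $\theta$. Therefore

$$\bar\Psi_N(z)-C(1+\|z\|)\frac{\log N}{a_N}\le\Psi_N(z)\le\bar\Psi_N(z).$$

Convexity now gives $\|\Psi_N'(z)\|\le C(1+\|z\|)^\alpha$. Since $B$ is separable, a subsequence converges pointwise to a continuous convex function $\Psi\ge0$ with $\Psi(0)=0$.

**Step 3: the quantity.** We have $\eta_i-\mathscr L=\tau_{h_i}$, where $h_i:=\mathbb 1_{A_i}/\mathbb F(A_i)-1$ is bounded. By (12), $K(\theta_N)/\delta_N\to0$. So, along a further subsequence, one fixed choice of $g=\pm\tau_{h_i}$ satisfies $\langle g,u_N(\theta_N)\rangle\ge c$. This $g$ lies in $B$ and is therefore identified. Moreover,

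$$\Psi(tg)\ge ct-C>0\quad\text{for large }t.\tag{13}$$

Let $\Phi(z)$ be the right derivative of $\Psi$ at $z$ in the direction $g$. Then $|\Phi(z)|\le C(1+\|z\|)^\alpha$.

On every line parallel to $g$, the two-sided derivative exists almost everywhere. Shifts by multiples of $g$ and by $\tau_h$ preserve the null sets of the law of $\xi$. By Fubini's theorem, the two-sided derivative therefore exists almost surely at $\xi+\tau_h$. At any point $z$ where it exists, convexity gives $\Psi_N'(z_N)[g]\to\Phi(z)$ whenever $z_N\to z$.

Thus, along the subsequence and under $\mathbb F_{N,h}$,

$$\delta_N^{-1}(\hat g_N-g(\theta^*))=\Psi_N'(\xi_N)[g]\Rightarrow\Phi(\xi+\tau_h).$$

The first two moments converge as well, because $\alpha<1$.

**Step 4: the contradiction.** Suppose first that $\Phi(\xi)$ were almost surely a constant $b$. Then $\Phi(\xi+tg)=b$ almost surely for each $t$. Integrating in $t$ gives $\Psi(\xi+tg)=\Psi(\xi)+bt$ almost surely. The origin is in the support of $\xi$, so continuity gives $\Psi(tg)=bt$ for all real $t$. Since $\Psi\ge0$, this forces $b=0$, contradicting (13).

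So $\Phi(\xi)$ is not constant, and $\sigma_N/\delta_N$ has a positive finite limit along the subsequence. If a locally consistent estimator existed, Lemma 5 would make $\Phi(\xi)$ a constant plus $W(h_0)$ with $h_0\ne0$. For a bounded mean-zero $h$ with $\mathbb E[h_0h]\ne0$, the mean $\mathbb E\Phi(\xi+t\tau_h)$ would then be a nonconstant affine function of $t$. This contradicts the bound $|\Phi(z)|\le C(1+\|z\|)^\alpha$ with $\alpha<1$. ∎
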